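# A short proof of the memory theorem for safety games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Fijalkow and Horn proved that the memory required by a safety objective equals the width of its set of left quotients. This holds on arenas of finite degree, and on all arenas if the quotients are well-founded. We give one short, self-contained proof of both statements. At each vertex, the memory states are the maximal directed sets of quotients that can be won from that vertex. Their number is at most the width, and each move of the strategy sends such a set into another one. The proof needs no chain decomposition, product game or universal graph.

## 1. The theorem

**Objectives.** Let $A$ be a finite alphabet. A *safety objective* is the set $W\subseteq A^\omega$ of infinite words with no prefix in a given set of forbidden finite words. No regularity is assumed.

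For $L\subseteq A^\omega$ and $w\in A^*$, write $L\cdot w=\{x: wx\in L\}$ for the left quotient. The map $L\mapsto L\cdot w$ preserves inclusion, and $(L\cdot w)\cdot w'=L\cdot ww'$. Since $W\cdot w=\emptyset$ for every forbidden word $w$,

$$x\in W\iff W\cdot w\neq\emptyset\ \text{ for every prefix } w \text{ of } x. \tag{1}$$

Let $\mathrm{Res}(W)$ be the set of non-empty quotients $W\cdot w$, ordered by inclusion. This set is countable. The *width* of an ordered set is the supremum of the sizes of its antichains. An ordered set is *well-founded* if every non-empty subset has a minimal element, or equivalently if it has no infinite strictly decreasing sequence.

**Games.** An *arena* is a directed graph of any cardinality, without dead ends, whose vertices are divided between Eve and Adam. It has *finite degree* if each vertex has finitely many outgoing edges. Each edge has a colour in $A$ or is uncoloured. Uncoloured edges also occur in the lower-bound arena of [1], and Section 5 shows that the statement requires them.

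The owner of the current vertex chooses the next edge, and the resulting infinite path is a *play*. For a finite path $h$, let $L\cdot h$ be the quotient of $L$ by the word of colours on $h$. A play is *winning for $L$* if $L\cdot h\ne\emptyset$ for each of its finite prefixes $h$. By (1), a play with infinitely many coloured edges is winning for $W$ exactly when its colour word lies in $W$. Eve *wins $L$ from $v$* if she has a strategy all of whose plays from $v$ are winning for $L$.

**Memory.** A strategy with memory $M$ consists of an initial state in $M$, an updated state $\mu(m,e)\in M$ for each state $m$ and edge $e$, and a move $\nu(v,m)$ for each vertex $v$ of Eve and state $m$.

Let $\mathrm{mem}(W)$ be the least cardinal $\kappa$ such that, whenever Eve wins $W$ from a vertex of an arena, she does so with at most $\kappa$ states. Define $\mathrm{mem}_{\mathrm{fd}}(W)$ in the same way for arenas of finite degree.

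**Theorem.** *Let $W$ be a safety objective and let $K$ be the width of $\mathrm{Res}(W)$.*

- **(a)** $\mathrm{mem}_{\mathrm{fd}}(W)=K$.
- **(b)** *If $\mathrm{Res}(W)$ is well-founded, then $\mathrm{mem}(W)=K$.*
- **(c)** *If $\mathrm{Res}(W)$ is not well-founded, then $\mathrm{mem}(W)=\aleph_0$.*

Parts (a) and (b) are the main theorem of Colcombet, Fijalkow and Horn [1]. Part (c) is a by-product of the proof. If $W$ is empty, all the quantities are $0$, so we assume $W\neq\emptyset$.

## 2. Previous proofs and what is new

The work lies in the upper bound, and mainly in (a), where minimal winnable quotients need not exist.

- **Colcombet, Fijalkow and Horn [1]** form the product of the arena with the automaton of quotients. For (b), Eve remembers a minimal winnable quotient. For (a), they give a second construction. It covers the winnable quotients by $K$ chains using Dilworth's theorem for infinite orders [5], and then treats finite and infinite chains separately.
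- **Casares and Ohlmann [2]** recover the characterisation from a general theorem that turns well-founded monotone universal graphs into memory bounds. Applying that theorem to the quotients ordered by inclusion requires the hypothesis of (b).
- **Bouyer, Fijalkow, Randour and Vandenhove [3]** use chains under both hypotheses to characterise *chromatic* memory, which reads only colours. This is a different quantity, and it can exceed the width.

The proof in [1] is the simplest proof of the full theorem known to us.

**What is new** is the use of maximal directed sets as memory states. Chains are awkward because there are too many of them: a stack of $n$ two-element antichains has width $2$ but $2^n$ maximal chains. One must therefore select $K$ chains at each vertex, and a move may scatter a selected chain among several chains at the next vertex. By contrast, there are at most $K$ maximal directed sets, so we can keep all of them. This removes the following steps.

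| Step | Proof of (a) in [1] | This proof |
|---|---|---|
| Counting states | Infinite Dilworth theorem | A direct argument (Lemma 1) |
| Updating memory | Finite and infinite cases, with a pigeonhole argument | Take any state containing the image |
| Invariant | Some member of the chain under-approximates the current quotient, proved by cases | The current quotient belongs to the state, by construction |
| Part (b) | A separate construction | The same construction |

The only outside fact we use is Zorn's lemma.

**Credit for the ingredients.** Decomposing an order into finitely many directed sets is classical; see Erdős and Tarski [6] and Fraïssé [7], and Finkel and Goubault-Larrecq [8] for its use in verification. Lemma 1 is an easy quantitative form of this, and we claim no novelty for it. Lemma 2 adapts an argument given for chains in [1, 3]. The lower-bound arena is that of [1]. Part (c) extends the "outbidding" example of [1]. The necessity of well-foundedness for memoryless strategies appears in [4, Theorem 8.4].

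## 3. The upper bound

A subset $D$ of an ordered set is *directed* if it is non-empty and any two of its elements have a common lower bound in $D$. Every finite subset of $D$ then has a lower bound in $D$. The image of a directed set under an order-preserving map is directed.

**Lemma 1.** *In an ordered set of width at most $K<\infty$, every directed subset is contained in a maximal directed subset, and there are at most $K$ maximal directed subsets.*

*Proof.* The union of a non-empty chain of directed sets is directed, so Zorn's lemma gives the first claim.

Let $D_1,\dots,D_n$ be distinct maximal directed sets. For $i\ne j$, choose $x_{ij}\in D_i\setminus D_j$. For each $i$, choose $x_i\in D_i$ below all the $x_{ij}$. Suppose that $x_j\le x_i$ for some $i\neq j$. Then $x_{ij}$ lies above the element $x_j$ of $D_j$, so $D_j\cup\{x_{ij}\}$ is directed. This contradicts the maximality of $D_j$. Hence $x_1,\dots,x_n$ form an antichain of size $n$, and $n\le K$. ∎

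Fix an arena and a vertex $v_0$ from which Eve wins $W$. For each vertex $v$, put

$$U_v=\{L\in \mathrm{Res}(W):\ \text{Eve wins } L \text{ from } v\}.$$

For $L\in U_v$, call an edge $e\colon v\to v'$ *good for $L$* if $L\cdot e\in U_{v'}$. Let $G_v(L)$ be the set of these edges. We need two observations.

- **(G1)** If $v$ is Eve's, some outgoing edge is good for $L$. If $v$ is Adam's, all of them are. Indeed, after any first edge $e$ allowed by a strategy winning $L$, the rest of that strategy wins $L\cdot e$.
- **(G2)** If $L\subseteq L'$ in $U_v$, then $G_v(L)\subseteq G_v(L')$. Indeed, a strategy winning $L\cdot e$ also wins $L'\cdot e$.

**Lemma 2.** *Let $v$ be a vertex of Eve and let $D\subseteq U_v$ be directed. If $v$ has finite degree or $\mathrm{Res}(W)$ is well-founded, then some edge is good for every member of $D$.*

*Proof.* Choose $L\in D$ with $|G_v(L)|$ least if $v$ has finite degree, and with $L$ minimal in $D$ otherwise. Given $L'\in D$, take $L''\in D$ below both $L$ and $L'$. By (G2) and the choice of $L$,

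$$G_v(L)=G_v(L'')\subseteq G_v(L').$$

So any edge in $G_v(L)$ will do, and there is one by (G1). ∎

**The strategy.** Suppose that $K$ is finite, and that the arena has finite degree or $\mathrm{Res}(W)$ is well-founded. Call the maximal directed subsets of $U_v$ the *states at $v$*. Eve plays as follows.

1. **Start** in a state at $v_0$ containing $W$. One exists by Lemma 1, applied to $\{W\}$.
2. **Move.** At her own vertex, in state $D$, take an edge that is good for every member of $D$. One exists by Lemma 2.
3. **Update.** When an edge $e\colon v\to v'$ is played in state $D$, pass to a state at $v'$ containing $D\cdot e=\{L\cdot e: L\in D\}$.

The update is always possible. The edge $e$ is good for every member of $D$, by rule 2 if Eve chose it and by (G1) if Adam did. So $D\cdot e$ is a subset of $U_{v'}$. It is directed because $L\mapsto L\cdot e$ preserves inclusion, and Lemma 1 extends it to a state.

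By rules 1 and 3, the state after any history $h$ contains $W\cdot h$. States contain only non-empty quotients, so the strategy is winning.

Finally, by Lemma 1 we can give the states at each vertex distinct numbers in $\{1,\dots,K\}$. Fix the choice in rule 2 for each pair $(v,D)$, and the choice in rule 3 for each pair $(D,e)$. An edge determines its source and target, so Eve needs to store only the number of her state. This defines $\nu$ and $\mu$ on $M=\{1,\dots,K\}$, with unused values set arbitrarily. The upper bounds in (a) and (b) follow for finite $K$.

**The countable bound.** The same three rules work with the singletons $\{L\}$, for $L\in U_v$, as the states at $v$. Rule 2 then needs only (G1), and $D\cdot e$ is itself a state. So, with no hypothesis on the arena or the order,

$$\mathrm{mem}_{\mathrm{fd}}(W)\le\mathrm{mem}(W)\le|\mathrm{Res}(W)|\le\aleph_0 .$$

This gives the upper bounds in (a) and (b) for infinite $K$, and the upper bound in (c).

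## 4. The lower bound

Let $L_i=W\cdot w_i$, for $i$ in a non-empty set $I$, be distinct members of $\mathrm{Res}(W)$. For $j,k\in I$, choose a word $u_{jk}\in L_j$, taking it outside $L_k$ whenever $L_j\not\subseteq L_k$. The *test arena* of this family has three stages.

1. Adam chooses $i\in I$. The play follows a path spelling $w_i$, and then an uncoloured edge to a vertex $z$ common to all $i$.
2. At $z$, Eve chooses $j\in I$ by taking an uncoloured edge to a vertex $z_j$.
3. At $z_j$, Adam chooses $k\in I$. The play follows an infinite path spelling $u_{jk}$.

The arena has finite degree if $I$ is finite. Eve's answer $j$ to the choice $i$ wins exactly when $u_{jk}\in L_i$ for all $k$. This holds if $L_j\subseteq L_i$, and otherwise it fails for $k=i$. Thus

$$\text{the answer } j \text{ wins against } i\iff L_j\subseteq L_i. \tag{2}$$

In particular, Eve wins by answering $j=i$. A strategy with memory $M$ has at most $|M|$ different answers, namely the moves $\nu(z,m)$.

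Take the family to be an antichain of finite size $n$. By (2), Eve must answer $i$ to $i$, so she needs $n$ states. Since $K\le\aleph_0$, the supremum of these sizes $n$ is $K$. Hence $\mathrm{mem}(W)\ge\mathrm{mem}_{\mathrm{fd}}(W)\ge K$, which completes (a) and (b).

If $\mathrm{Res}(W)$ is not well-founded, take the family to be a sequence $L_0\supsetneq L_1\supsetneq\cdots$. By (2), Eve must answer each $i$ with some $j\ge i$. She therefore needs infinitely many answers, and so infinitely many states. This completes (c), and the theorem is proved. ∎

## 5. Remarks on the statement

The proof above does not depend on these remarks.

**Adam's degree is irrelevant.** Finite degree is used only in Lemma 2. The upper bound in (a) therefore holds as soon as Eve's vertices have finite degree.

**Uncoloured edges are necessary.** The definitions in [1] colour every edge, but the lower-bound arena there (Figure 2) leaves Eve's edges uncoloured. Casares and Ohlmann [2] note that the characterisation concerns games with such edges. The following example shows that the lower bound fails without them.

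Let $A=\{1,2,3\}$, and let $W$ require the first two letters to differ. The three quotients $(A\setminus\{a\})A^\omega$ form an antichain, so $K\ge3$. Yet two states suffice on fully coloured arenas. At each of her vertices, Eve reserves at most two edges, of different colours whenever two colours are available. If she owns the initial vertex, she includes a winning first move there and starts with it. Her state says which reserved edge to take next. On entering one of her vertices by colour $a$, she selects a reserved edge of another colour, which exists whenever any outgoing edge has another colour. So she wins whenever she can win at all.

Our upper bound covers fully coloured arenas as a special case. Our lower-bound arenas have no infinite uncoloured path, so the theorem also holds if such paths are forbidden. As in [1], the memory may be updated on every edge.

**Infinite width is attained in one arena.** When $K=\aleph_0$, a single arena of finite degree requires infinite memory. For $L\in\mathrm{Res}(W)$ we have

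$$\mathrm{Res}(L)=\{L\}\cup\bigcup_{a\in A}\mathrm{Res}(L\cdot a).$$

As $A$ is finite, if $\mathrm{Res}(L)$ has infinite width then so does some $\mathrm{Res}(L\cdot a)$. Hence there is a word $a_1a_2\cdots$ such that $\mathrm{Res}(W_n)$ has infinite width for every $n$, where $W_n=W\cdot a_1\cdots a_n$. This word lies in $W$ by (1).

Let Adam walk along a path spelling this word. After $n\ge1$ letters, he may take an uncoloured edge into the test arena for the objective $W_n$ and an $n$-element antichain of $\mathrm{Res}(W_n)$. The resulting arena has finite degree. Eve wins it, and she needs at least $n$ states for every $n$.
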